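\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

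\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}

\title[Perturbing the NC Choquet boundary]{Perturbing the non-commutative Choquet boundary: generic RFD envelopes and the density of $\rC^*$-liminality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a separable unital operator algebra is residually finite-dimensional exactly when it is a limit, in the completely bounded distance, of algebras with residually finite-dimensional $\rC^*$-envelopes. In fact, for a generic equivalent residually finite-dimensional structure on such an algebra, the finite-dimensional boundary representations separate the $\rC^*$-envelope. For a finite-dimensional operator algebra or operator system, an arbitrarily small perturbation makes every boundary representation finite-dimensional. Hence compact matrix convex sets can be uniformly approximated by sets spanned by their absolute extreme points, and a $\rC^*$-liminal algebra can have a non-exact $\rC^*$-envelope. The latter fact settles a question of Clou\^atre and Thompson. The perturbation has size of order $(\log n)^{-2}$ in dimension $n$, and this order is optimal for the construction.
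\end{abstract}
\maketitle

\section{Introduction}

An operator algebra is \emph{residually finite-dimensional} (RFD) if its matrix norms can be computed using completely contractive homomorphisms into matrix algebras. For a $\rC^*$-algebra, these homomorphisms split into irreducible $*$-representations, and the condition says that the finite-dimensional points are dense in the spectrum.

For a non-selfadjoint unital algebra $\A$, the role of the spectrum is played by Arveson's non-commutative Choquet boundary \cite{Arv69}. Its points, the boundary representations, always determine the $\rC^*$-envelope $\rC^*_e(\A)$ \cite{DM,Arv08,DK}. One would therefore hope that an RFD algebra has many finite-dimensional boundary representations, and hence an RFD envelope. Clou\^atre and Ramsey showed that this fails even when $\A$ is finite-dimensional \cite[Example 4]{CR}. Clou\^atre and Thompson then gave a five-dimensional algebra whose envelope $\bM_2(\O_2)$ has no finite-dimensional representations at all \cite[Example 5]{CT}. At the other extreme, Hartz showed that the maximal $\rC^*$-cover need not be RFD either \cite{Har}. The positive results of \cite{CR,CT} on envelopes require additional structure, such as a peaking projection or an isolated point in the spectrum.

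The same difficulty arises in matrix convexity, where finite-dimensional boundary representations are called absolute extreme points \cite{EHKM}. They span every bounded real free spectrahedron \cite{EH}, but a compact matrix convex set may have none \cite{Eve}.

All these counterexamples depend on the exact values of the matrix norms. This suggests the following question.

\begin{question}\label{Q:main}
Can a shortage of finite-dimensional boundary representations persist under all small perturbations of the matrix norms?
\end{question}

The closest earlier result that we know is \cite[Proposition 3.2 and Corollary 3.4]{CR}: an operator algebra of finite dimension $g$ is isomorphic to an algebra of matrices, with completely bounded distortion at most $2g$. That distortion cannot in general be made close to $1$, since finite-dimensional operator spaces can have exactness constant greater than $1$ \cite{Pis}. So Question \ref{Q:main} cannot be handled by passing to finitely many matrices, even for finite-dimensional algebras.

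We answer Question \ref{Q:main} in the negative for all separable RFD algebras and all finite-dimensional operator systems. Here is an outline of the paper and of its main results.

Section \ref{S:prelim} contains background material.

Section \ref{S:generic} concerns algebras that embed completely isometrically in a countable product of matrix algebras. We call them \emph{countably RFD}. They include the separable RFD algebras, the multiplier algebras of separable reproducing kernel Hilbert spaces, and the upper triangular operators on $\ell^2$. The equivalent countably RFD operator algebra structures on such an algebra $\A$ form a complete metric space $\fN(\A)$. The following combines Theorem \ref{T:generic} and Corollary \ref{C:char}.

\begin{theorem}\label{T:A}
The following are equivalent for a unital operator algebra $\A$.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\A$ is countably RFD.
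\item For every $\eps>0$ there are a unital operator algebra $\B$ and an isomorphism $\theta:\A\to\B$ with $\|\theta\|_{\cb}\|\theta^{-1}\|_{\cb}<1+\eps$, such that $\rC^*_e(\B)$ is separated by countably many finite-dimensional boundary representations for $\B$.
\end{enumerate}
In this case, the structures having the separation property in {\rm (ii)} are comeagre in $\fN(\A)$. In particular, a separable unital operator algebra is RFD if and only if it is a limit of algebras with RFD $\rC^*$-envelopes.
\end{theorem}

The proof uses small similarities to create strongly peaking representations, the objects studied in \cite[Section 3]{CT}. Each new peak may destroy the earlier ones, and a category argument is used to restore them all at once. We do not decide \cite[Question 1]{CT}, which concerns one fixed structure, and we do not know whether the countability can be removed from Theorem \ref{T:A}.

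In Section \ref{S:liminal} we consider the much stronger requirement that \emph{all} boundary representations be finite-dimensional. This was named \emph{$\rC^*$-liminality} in \cite{CT}. For $\rC^*$-algebras it is liminality, and it forces nuclearity. For finite-dimensional objects it turns out to be a dense condition (Theorem \ref{T:liminal} and Corollary \ref{C:dense}).

\begin{theorem}\label{T:B}
Let $\M$ be a finite-dimensional unital operator algebra, operator system or unital operator space, and let $\eps>0$. There are a $\rC^*$-liminal object $\N$ of the same kind and a unital isomorphism $\Theta:\M\to\N$ with $\|\Theta\|_{\cb}\leq1+\eps$ and $\|\Theta^{-1}\|_{\cb}\leq1$.
\end{theorem}

It follows that Minkowski's theorem, with absolute extreme points, holds for a dense family of compact matrix convex sets (Corollary \ref{C:convex}). It was asked in \cite[Subsection 4.1]{CT} whether $\rC^*$-liminality forces the envelope to be liminal. We obtain a four-dimensional commutative $\rC^*$-liminal algebra whose envelope is not even exact (Corollary \ref{C:nonexact}). Example \ref{E:local} answers the other question left open there.

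To prove Theorem \ref{T:B}, we adjoin all $n$-dimensional representations of completely bounded norm at most $c_n$, where $c_n$ decreases to $1$. The resulting algebra $\A_c$ is sensitive to the rate of decrease, and we determine the critical order (Theorems \ref{T:liminal} and \ref{T:sharp}).

\begin{theorem}\label{T:C}
Let $\A$ be a unital operator algebra of finite dimension $g\geq 2$.
\begin{enumerate}[{\rm (i)}]
\item If $c_n\geq 1+80(\log g/\log n)^2$ for all large $n$, then $\A_c$ is $\rC^*$-liminal.
\item If $\A$ is the algebra of \cite[Example 5]{CT} and $c_n\leq1+(60\log_2 4n)^{-2}$ for all $n$, then every irreducible representation of $\O_2$ yields a boundary representation for $\A_c$.
\end{enumerate}
\end{theorem}

Several ingredients come from elsewhere. Renorming with weights that decrease to $1$ is a standard device for polyhedral Banach spaces; see \cite{DFH}. Slowly varying partitions of unity for block tridiagonal operators are a form of the quasicentral approximate units of \cite{Arv77}. We use the room provided by the weights to turn the usual approximate decomposition into an exact one, and we keep its pieces multiplicative. The estimate behind Theorem \ref{T:C}(ii) is analogous to the dimension bound for embezzlement of entanglement in \cite{vDH}.

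\section{Preliminaries on operator algebras}\label{S:prelim}

Operator algebras are norm closed and unital, and homomorphisms between them are unital. A \emph{representation} is a completely contractive homomorphism into some $B(\H)$. We abbreviate ``unital completely contractive'' to u.c.c., and we use the same symbol for a linear map and for its ampliations. A map into $B(\H)$ is \emph{irreducible} if its range has no non-trivial reducing subspace. The theorems of Arveson, Wittstock and Stinespring on extensions and dilations can be found in \cite{Pau}.

\subsection{Maximality and boundary representations}

Let $\M$ be a unital operator space. An irreducible $*$-representation $\beta$ of $\rC^*(\M)$ is a \emph{boundary representation} for $\M$ if it is the only completely positive extension of $\beta|_\M$. A u.c.c.\ map $\phi:\M\to B(\H)$ is \emph{maximal} if $\H$ is reducing for every u.c.c.\ map on a larger space whose compression to $\H$ is $\phi$.

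The restrictions to $\M$ of boundary representations are exactly the irreducible maximal u.c.c.\ maps \cite[Proposition 2.4]{Arv08}. We identify the two notions. They do not depend on how $\M$ is represented, and they are the same for $\M$ and $\M+\M^*$. We need two further facts.

\begin{theorem}\label{T:facts}
Let $\M$ be a unital operator space.
\begin{enumerate}[{\rm (i)}]
\item For each $x\in\bM_n(\M)$ there is a boundary representation $\beta$ with $\|\beta(x)\|=\|x\|$.
\item A set of boundary representations that is completely norming for $\M$ is separating for $\rC^*_e(\M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Theorem 2.10 and Lemma 2.11]{CT}. Part (i) rests on \cite{Kle,DK}.
\end{proof}

The following standard test for maximality is enough for our examples.

\begin{lemma}\label{L:rowcol}
Let $\phi:\M\to B(\H)$ be u.c.c. Suppose that $\M$ is spanned by $1$ and the entries of contractive rows that $\phi$ maps to coisometries. Suppose that it is also spanned by $1$ and the entries of contractive columns that $\phi$ maps to isometries. Then $\phi$ is maximal.
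\end{lemma}
\begin{proof}
Let $\psi$ be a u.c.c.\ dilation of $\phi$ and let $P$ project onto $\H$. For a row $(a_i)$ as in the statement,
\[
\sum_i P\psi(a_i)\psi(a_i)^*P\leq P=\sum_i P\psi(a_i)P\psi(a_i)^*P,
\]
so $P\psi(a_i)(I-P)=0$. The columns give $(I-P)\psi(\cdot)P=0$ in the same way.
\end{proof}

\subsection{Residual finite-dimensionality and similarity}

Paulsen's similarity theorem \cite[Theorem 9.1]{Pau} states that if $\rho:\A\to B(\H)$ is a completely bounded homomorphism, then there is an operator $s$ with $I\leq s\leq\|\rho\|_{\cb}I$ such that $s\rho(\cdot)s^{-1}$ is completely contractive.

\begin{lemma}\label{L:closed}
Let $\theta_m:\A\to\B_m$ be isomorphisms of operator algebras such that $\|\theta_m\|_{\cb}\|\theta_m^{-1}\|_{\cb}\to1$. If every $\B_m$ is RFD, or countably RFD, then so is $\A$.
\end{lemma}
\begin{proof}
Put $k_m=\|\theta_m\|_{\cb}\|\theta_m^{-1}\|_{\cb}$. Both factors are at least $1$. Let $\sigma$ run over a completely norming family of finite-dimensional representations of $\B_m$. Paulsen's theorem gives representations $\sigma'$ of $\A$, similar to $\sigma\circ\theta_m$, with $\|\sigma'(x)\|\geq k_m^{-1}\|\sigma(\theta_m(x))\|$ for all matrices $x$ over $\A$. Hence $\sup_\sigma\|\sigma'(x)\|\geq k_m^{-2}\|x\|$. Now take the union of these families over $m$.
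\end{proof}

\subsection{The space of equivalent structures}

Let $\A$ be countably RFD. Consider families $\nu$ of norms on the spaces $\bM_n(\A)$ that make $\A$ a countably RFD unital operator algebra, denoted by $\A_\nu$. Put
\[
\dist(\mu,\nu)=\sup\left\{\left|\log\frac{\mu(x)}{\nu(x)}\right|: n\geq1,\ 0\neq x\in\bM_n(\A)\right\}.
\]
We let $\fN(\A)$ be the set of such structures at finite distance from the given one. This metric space is complete. Indeed, a Cauchy sequence $(\nu_m)$ converges to a family of norms $\nu$. Then $\A_\nu$ embeds completely isometrically in an ultraproduct of the $\A_{\nu_m}$, and it is countably RFD by Lemma \ref{L:closed}.

For a linear map $\rho$ on $\A$, we write $\|\rho\|_\nu$ for its completely bounded norm on $\A_\nu$, and $\|\rho\|$ for its ordinary norm on $\A$. If $\mu\in\fN(\A)$ and $\rho:\A\to\bM_d$ is a bounded homomorphism, then
\[
(\mu\vee\rho)(x)=\max\{\mu(x),\|\rho(x)\|\}
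\]
defines an element of $\fN(\A)$ with $\dist(\mu,\mu\vee\rho)=\log\|\rho\|_\mu$.

We use two facts about category, both valid in arbitrary topological spaces. The first is the Banach category theorem: a set that is comeagre in a neighbourhood of each point is comeagre \cite[Chapter 16]{Oxt}. The second concerns the Banach--Mazur game, in which two players alternately choose non-empty open sets $U_1\supset V_1\supset U_2\supset V_2\supset\cdots$. A set $G$ is comeagre if the second player can force $\bigcap_m V_m\subset G$ \cite[Theorem 8.33]{Kec}.

\section{Generic RFD $\rC^*$-envelopes}\label{S:generic}

In this section we prove Theorem \ref{T:A}. We first create a single finite-dimensional boundary representation. We then study how it responds to further perturbations.

\subsection{Raising the norm by a similarity}

A non-zero vector $x$ in a normed space is \emph{smooth} if only one contractive functional takes the value $\|x\|$ at $x$. In finite dimensions the smooth vectors are dense, because convex functions are differentiable almost everywhere.

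\begin{lemma}\label{L:raise}
Let $\Q$ be an operator algebra with $1<\dim\Q<\infty$, let $x\in\bM_n(\Q)$ be smooth and let $c>1$. There is an irreducible homomorphism $\rho:\Q\to\bM_d$ with $\|\rho\|_{\cb}<c$ and $\|\rho(x)\|>\|x\|$.
\end{lemma}
\begin{proof}
Assume that $\|x\|=1$. There is a finite-dimensional representation $\pi:\Q\to B(\F)$ with $\|\pi(x)\|=1$ \cite[Theorem 3.5]{CR}. Adding finitely many summands given by the same theorem, we may assume that $\pi$ is injective. Choose unit vectors $\xi,\eta\in\bC^n\otimes\F$ with $\pi(x)\xi=\eta$. For self-adjoint $h\in B(\F)$, the entire function
\[
f_h(z)=\langle(I\otimes e^{zh})\pi(x)(I\otimes e^{-zh})\xi,\eta\rangle
\]
satisfies $f_h(0)=1$. If some $f_h$ is not constant, then $|f_h(z)|>1$ for arbitrarily small $z$. A suitable irreducible summand of $e^{zh}\pi(\cdot)e^{-zh}$ then has the required properties.

Suppose that every $f_h$ is constant. Taking $z=-i$ and using the case of equality in the Cauchy--Schwarz inequality, we find that
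\[
\pi(x)(I\otimes t)\xi=(I\otimes t)\eta,\qquad \pi(x)^*(I\otimes t)\eta=(I\otimes t)\xi
\]
for all unitaries $t\in B(\F)$. By linearity this holds for all $t\in B(\F)$. Take $t=\langle\,\cdot\,,k_0\rangle k$, where $k_0\in\F$ is fixed and $k\in\F$ varies. Then $(I\otimes t)\xi=w\otimes k$ and $(I\otimes t)\eta=v\otimes k$ with $v,w\in\bC^n$ independent of $k$. Choose $k_0$ so that $\|w\|=1$. The two identities force $\|v\|=1$. Thus, for each unit vector $k\in\F$, the contractive functional
\[
y\mapsto\langle\pi(y)(w\otimes k),v\otimes k\rangle,\qquad y\in\bM_n(\Q),
\]
takes the value $1$ at $x$. By smoothness it does not depend on $k$. Evaluating at $y=vw^*\otimes a$ shows that $\pi(a)$ is scalar for every $a\in\Q$. This is impossible, since $\pi$ is injective and $\dim\Q>1$.
\end{proof}

\subsection{Peaking pairs}

For the rest of this section $\A$ is countably RFD, except in Corollary \ref{C:char}. We call $(\nu,\rho)$ a \emph{peaking pair} if $\rho:\A\to\bM_d$ is a bounded irreducible homomorphism and $\nu=\mu\vee\rho$ for some $\mu\in\fN(\A)$ with $\|\rho\|_\mu>1$. Characters are always completely contractive, so $d\geq2$.

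\begin{lemma}\label{L:stable}
Let $(\nu,\rho)$ be a peaking pair.
\begin{enumerate}[{\rm (i)}]
\item The map $\rho$ is a boundary representation for $\A_\nu$.
\item For each $\eta>0$ there is $\delta>0$ with the following property. Let $\psi:\A\to B(\bC^d\oplus\K)$ be a unital linear map and let $P$ project onto $\bC^d$. If $\|\psi\|_\nu\leq e^\delta$ and $\|P\psi(\cdot)|_{\bC^d}-\rho\|\leq\delta$, then $\|P\psi(\cdot)-\psi(\cdot)P\|\leq\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\nu=\mu\vee\rho$ as in the definition, and embed $\A_\mu$ in a $\rC^*$-algebra $\fA$. The map $a\mapsto(a,\rho(a))$ embeds $\A_\nu$ in $\fA\oplus\bM_d$. Let $\fB$ be the $\rC^*$-algebra generated by its image. The second coordinate map $\beta:\fB\to\bM_d$ is surjective. The first coordinate map is not injective, because $\nu\neq\mu$. Its kernel is a non-zero ideal of $0\oplus\bM_d$, so $\fB$ contains the central projection $q=0\oplus I$ and $q\fB=0\oplus\bM_d$.

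An irreducible $*$-representation of $\fB$ that is inequivalent to $\beta$ annihilates $q$, and so it is completely contractive on $\A_\mu$. Applying Theorem \ref{T:facts}(i) to a matrix $y$ with $\nu(y)>\mu(y)$ shows that $\beta$ is a boundary representation.

(ii) Let $\psi_m:\A\to B(\bC^d\oplus\K_m)$ be unital maps with $\|\psi_m\|_\nu\to1$ whose compressions to $\bC^d$ tend to $\rho$. It suffices to show that their off-diagonal corners tend to $0$ in norm. Extend $\psi_m$ to a map $\Psi_m$ on $\fB$ with the same completely bounded norm, and let $\Phi_m:\fB\to\bM_d$ be its compression. Every pointwise cluster point of $(\Phi_m)$ is a u.c.c., hence completely positive, extension of $\rho$. By (i), $\Phi_m\to\beta$ pointwise.

We claim that $\|\Phi_m-\beta\|\to0$. This is clear on the finite-dimensional space $q\fB$. For $t$ in the unit ball of $(1-q)\fB$ and $|\lambda|=1$, we have $\|q+\lambda t\|\leq1$. Hence
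\[
\|I+\lambda\Phi_m(t)\|\leq\|\Phi_m\|+\|I-\Phi_m(q)\|\longrightarrow1 .
\]
So the numerical radius of $\Phi_m(t)$ tends to $0$ uniformly in $t$, and the claim follows.

Let $u\in\fB$ be unitary. Uniformly in $u$, the operator $\Psi_m(u)$ has norm at most $1+o(1)$, and its corner $\Phi_m(u)$ is within $o(1)$ of the unitary $\beta(u)$. Its two off-diagonal corners therefore tend to $0$ uniformly in $u$. Every contraction in $\fB$ is half the sum of four unitaries, and this completes the proof.
\end{proof}

A small perturbation of $\nu$ can remove $\rho$ from the boundary. The next lemma restores a nearby boundary representation at an arbitrarily small further cost.

\begin{lemma}\label{L:restore}
Let $(\nu,\rho)$ be a peaking pair and let $\eta>0$. There is $\delta>0$ with the following property. Every non-empty open subset of the ball of radius $\delta$ about $\nu$ contains a structure $\nu'$ belonging to a peaking pair $(\nu',\rho')$, where $\rho'$ is similar to $\rho$ and $\|\rho'-\rho\|<\eta$.
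\end{lemma}
\begin{proof}
Write $\rho_s=s\rho(\cdot)s^{-1}$. Irreducibility is an open condition in finite dimensions. So there is an open ball $D\subset\bM_d$ about $I$, consisting of invertible matrices, such that $\rho_s$ is irreducible and $\|\rho_s-\rho\|<\eta$ for $s\in D$.

We claim that $\|\rho_{s_1}\|_\nu>1$ for some $s_1\in D$. Since $d\geq2$, some off-diagonal matrix unit $N$ fails to commute with $\rho(\A)$. Then
\[
\rho_{I+zN}=\rho+z(N\rho-\rho N)-z^2N\rho N
\]
differs from $\rho$ for small $z\neq0$. Moreover, $\rho$ is the average of the three maps $\rho_{I+\omega zN}$ with $\omega^3=1$. If these were all completely contractive on $\A_\nu$, they would have u.c.c.\ extensions to $\fB$, and the average of the extensions would be $\beta$ by Lemma \ref{L:stable}(i). Unitaries are extreme points of the unit ball of $\bM_d$, so each extension would equal $\beta$. This contradiction proves the claim.

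Choose $\delta>0$ so that $e^\delta<\|\rho_{s_1}\|_\nu$ and so that $D$ contains every $s$ with $I\leq s\leq e^\delta I$. Let $\dist(\mu,\nu)<\delta$. Then $\|\rho_{s_1}\|_\mu>1$. On the other hand $\|\rho\|_\mu\leq e^\delta$, so Paulsen's theorem gives $s_0\in D$ with $\|\rho_{s_0}\|_\mu=1$. The function $s\mapsto\|\rho_s\|_\mu$ is continuous on the segment from $s_0$ to $s_1$. It therefore takes values greater than $1$ and arbitrarily close to $1$. For such $s$, the pair $(\mu\vee\rho_s,\rho_s)$ is peaking, and $\mu\vee\rho_s$ is as close to $\mu$ as we wish.
\end{proof}

\subsection{The category argument}

For a closed ideal $\J\subset\A$ and $x\in\bM_n(\A)$, we write $\nu(x+\J)$ for the norm of the image of $x$ in $\bM_n(\A_\nu/\J)$. Recall that $\A_\nu/\J$ is an operator algebra \cite[Proposition 2.3.4]{BLM}.

\begin{proposition}\label{P:ideal}
Let $\J\subset\A$ be a closed ideal with $1<\dim\A/\J<\infty$. For comeagre many $\nu\in\fN(\A)$, there is a countable set of finite-dimensional boundary representations for $\A_\nu$ that annihilate $\J$ and are completely norming for $\A_\nu/\J$.
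\end{proposition}
\begin{proof}
Fix $x\in\bM_n(\A)$ and $r>0$, and consider the open set
\[
U=\{\nu\in\fN(\A):\nu(x+\J)>r\}.
\]
Let $G$ consist of those $\nu$ for which $\A_\nu$ has a finite-dimensional boundary representation $\rho$ with $\rho(\J)=0$ and $\|\rho(x)\|>r$. It is enough to show that $U\setminus G$ is meagre. We can then let $r$ run over the positive rationals, and let $x$ run over lifts of a countable dense subset of each $\bM_n(\A/\J)$. We give a strategy for the second player in the Banach--Mazur game on $U$.

Given $U_1$, pick $\mu\in U_1$ and put $\Q=\A_\mu/\J$. Let $\dot x$ be the image of $x$ in $\bM_n(\Q)$. Choose a smooth $y\in\bM_n(\Q)$ with $\|y\|-2\|y-\dot x\|>r$. Apply Lemma \ref{L:raise} to $y$, with $c<2$ close to $1$, and compose with the quotient map. We obtain an irreducible homomorphism $\rho_1:\A\to\bM_d$ with
\[
\rho_1(\J)=0,\qquad 1<\|\rho_1\|_\mu<c,\qquad\|\rho_1(x)\|>r .
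\]
If $c$ is close enough to $1$, then $\nu_1=\mu\vee\rho_1$ lies in $U_1$, and $(\nu_1,\rho_1)$ is a peaking pair. Choose $\eta_0>0$ so that every homomorphism $\rho:\A\to\bM_d$ with $\|\rho-\rho_1\|\leq\eta_0$ is irreducible and satisfies $\|\rho(x)\|>r$.

Suppose that at stage $m$ we have a peaking pair $(\nu_m,\rho_m)$ with $\nu_m\in U_m$. Let $\delta_m$ be given by Lemma \ref{L:stable}(ii) for $\eta=1/m$. Put $\eta_m=\frac12\min\{\eta_{m-1},\delta_m\}$, and let $\delta_m'$ be given by Lemma \ref{L:restore} for $\eta=\eta_m$. We play an open ball $V_m\subset U_m$ about $\nu_m$ of radius less than $\min\{\delta_m,\delta_m',1/m\}$. Whatever the reply $U_{m+1}$ is, Lemma \ref{L:restore} gives a peaking pair $(\nu_{m+1},\rho_{m+1})$ such that $\nu_{m+1}\in U_{m+1}$, the map $\rho_{m+1}$ is similar to $\rho_m$, and $\|\rho_{m+1}-\rho_m\|<\eta_m$.

Let $\nu\in\bigcap_mV_m$. The maps $\rho_m$ converge to a homomorphism $\rho:\A\to\bM_d$ with
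\[
\|\rho-\rho_m\|\leq2\eta_m=\min\{\eta_{m-1},\delta_m\}.
\]
So $\rho$ is irreducible, annihilates $\J$ and satisfies $\|\rho(x)\|>r$. Since $\|\rho_m\|_{\nu_m}=1$ and $\nu_m\to\nu$, it is a representation of $\A_\nu$. Let $\psi$ be a u.c.c.\ dilation of $\rho$ on $\A_\nu$. For every $m$ we have $\|\psi\|_{\nu_m}\leq e^{\delta_m}$ and $\|\rho-\rho_m\|\leq\delta_m$, whence $\|P\psi(\cdot)-\psi(\cdot)P\|\leq1/m$. Thus $\rho$ is maximal and $\nu\in G$.
\end{proof}

\begin{theorem}\label{T:generic}
Let $\A$ be countably RFD. For comeagre many $\nu\in\fN(\A)$, the algebra $\rC^*_e(\A_\nu)$ is separated by countably many finite-dimensional boundary representations for $\A_\nu$.
\end{theorem}
\begin{proof}
We may assume that $\dim\A>1$. For $\eps>0$, let $G_\eps$ be the set of those $\nu$ for which $\A_\nu$ has a countable set $\Delta$ of finite-dimensional boundary representations with
\[
\nu(x)\leq e^{2\eps}\sup_{\beta\in\Delta}\|\beta(x)\|
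\]
for all matrices $x$ over $\A$.

Fix $\mu\in\fN(\A)$ and a completely norming sequence $(\pi_k)$ of finite-dimensional representations of $\A_\mu$. Put $\J_k=\ker(\pi_1\oplus\cdots\oplus\pi_k)$, and discard the finitely many $k$ for which $\J_k$ has codimension $1$. If $\dist(\mu,\nu)<\eps$, then
\[
\nu(x)\leq e^\eps\mu(x)=e^\eps\sup_k\mu(x+\J_k)\leq e^{2\eps}\sup_k\nu(x+\J_k).
\]
By Proposition \ref{P:ideal}, $G_\eps$ is comeagre in the ball of radius $\eps$ about $\mu$. By the Banach category theorem it is comeagre in $\fN(\A)$. Hence $\bigcap_mG_{1/m}$ is comeagre, and Theorem \ref{T:facts}(ii) applies to each of its elements.
\end{proof}

\begin{corollary}\label{C:char}
Statements {\rm (i)} and {\rm (ii)} of Theorem \ref{T:A} are equivalent. A separable operator algebra $\A$ is RFD if and only if there are isomorphisms $\theta_m:\A\to\B_m$ with $\|\theta_m\|_{\cb}\|\theta_m^{-1}\|_{\cb}\to1$ such that each $\rC^*_e(\B_m)$ is RFD.
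\end{corollary}
\begin{proof}
Comeagre subsets of the complete metric space $\fN(\A)$ are dense, and separable RFD algebras are countably RFD. So Theorem \ref{T:generic} gives both forward implications. Lemma \ref{L:closed} gives both converses.
\end{proof}

\section{Weighted renormings and $\rC^*$-liminality}\label{S:liminal}

We now aim to remove the infinite-dimensional part of the boundary altogether. Let $\M$ be either an operator algebra or an operator system, of finite dimension $g\geq2$. A \emph{morphism} on $\M$ is a homomorphism in the first case, and a unital self-adjoint linear map in the second.

A \emph{weight} is a non-increasing sequence $c=(c_n)_{n\geq1}$ with limit $1$. Let $R_n$ be the set of morphisms $\rho:\M\to\bM_n$ with $\|\rho\|_{\cb}\leq c_n$. Put
\[
\fD_n=\ell^\infty(R_n,\bM_n),\qquad\fD=\prod_{n\geq1}\fD_n,
\]
where $\fD_n=0$ if $R_n$ is empty, and let $q_n\in\fD$ be the unit of $\fD_n$. Define
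\[
\Theta:\M\to\fD,\qquad\Theta(a)=(\rho(a))_{n\geq1,\ \rho\in R_n},
\]
and set $\M_c=\Theta(\M)$.

Clearly $\|\Theta\|_{\cb}\leq c_1$. The completely contractive finite-dimensional morphisms are completely norming for $\M$, as one sees by compressing to finite-dimensional subspaces (invariant ones, in the algebra case). Hence $\|\Theta^{-1}\|_{\cb}\leq1$. Finally, since $c_n\to1$, every $*$-representation $\sigma$ of $\fD$ satisfies
\begin{equation}\label{Eq:tail}
\sigma(q_n)=0\text{ for all }n\quad\Longrightarrow\quad\|\sigma\circ\Theta\|_{\cb}\leq1 .
\end{equation}

\subsection{Dilation to direct sums of matrices}

The main step is the following exact dilation theorem.

\begin{proposition}\label{P:dilate}
Assume that
\begin{equation}\label{Eq:slow}
c_n\geq1+80\left(\frac{\log g}{\log n}\right)^2\quad\text{for all large }n .
\end{equation}
Let $\phi:\M\to B(\H)$ be a completely contractive morphism. There are morphisms $\rho_k\in\bigcup_nR_n$ and an isometry $V$ such that
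\[
\phi(a)=V^*\Big(\bigoplus_k\rho_k(a)\Big)V,\qquad a\in\M .
\]
\end{proposition}
\begin{proof}
By taking direct sums, we may assume that $\rC^*(\phi(\M))$ has a cyclic vector $\xi$.

\emph{Step 1: a tridiagonal form.} Put $\H_0=\phi(\M)\xi$ and
\[
\H_{j+1}=\begin{cases}\spn\phi(\M)^*\H_j&\text{if $j$ is even},\\ \spn\phi(\M)\H_j&\text{if $j$ is odd}.\end{cases}
\]
These spaces increase, and $\dim\H_j\leq g^{j+1}$. In the algebra case, $\H_j$ is invariant under $\phi(\M)$ for even $j$ and under $\phi(\M)^*$ for odd $j$. In both cases, $\phi(\M)$ and $\phi(\M)^*$ map $\H_j$ into $\H_{j+1}$. In particular $\bigcup_j\H_j$ is dense. Let $P_j$ project onto $\H_j\ominus\H_{j-1}$, where $\H_{-1}=0$. Then $P_i\phi(a)P_j=0$ for $|i-j|>1$.

\emph{Step 2: rescaling the off-diagonal blocks.} For a bounded real sequence $t=(t_j)_{j\geq0}$, put
\[
\phi_t(a)=\sum_jP_j\phi(a)P_j+\sum_jt_j\big(P_j\phi(a)P_{j+1}+P_{j+1}\phi(a)P_j\big).
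\]
If every $t_j$ is $\pm1$, then $\phi_t$ is conjugate to $\phi$ by a diagonal unitary. Averaging over independent signs shows that $\phi_t$ is completely contractive when $\|t\|_\infty\leq1$. If $\|t\|_\infty\leq\tau$ and $\tau\geq1$, then $\phi_t=\tau\phi_{t/\tau}-(\tau-1)\phi_0$, and so
\begin{equation}\label{Eq:tau}
\|\phi_t\|_{\cb}\leq2\tau-1 .
\end{equation}

We claim that $\phi_t$ is a morphism. This is clear for operator systems. For algebras, the alternating invariance in Step 1 shows that an off-diagonal block $P_i\phi(a)P_j$ vanishes unless $i$ is even and $j$ is odd. Any product of two off-diagonal blocks is therefore zero. For a map of this shape, multiplicativity means that the diagonal blocks are multiplicative and that
\[
P_i\phi(ab)P_j=P_i\phi(a)P_i\phi(b)P_j+P_i\phi(a)P_j\phi(b)P_j,\qquad|i-j|=1 .
\]
These identities survive when the $(i,j)$ block is multiplied by a scalar. The claim follows.

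\emph{Step 3: a partition of unity.} Fix an integer $m\geq4$ such that the inequality in \eqref{Eq:slow} holds for $n\geq g^{2m}$. For $k\geq0$ put $\ell_k=2^km$ and $m_k=\ell_k-m$, so that $m_{k+1}-m_k=\ell_k$. Put also $m_{-1}=0$. Let $(\zeta_k)_{k\geq0}$ be the standard basis of $\ell^2$, and define unit vectors
\[
v_j=\cos\Big(\frac{\pi(j-m_k)}{2\ell_k}\Big)\zeta_k+\sin\Big(\frac{\pi(j-m_k)}{2\ell_k}\Big)\zeta_{k+1},\qquad m_k\leq j\leq m_{k+1}.
\]
Set $t_j=\langle v_j,v_{j+1}\rangle^{-1}$, so that $t_j=\sec(\pi/(2\ell_k))$ for $m_k\leq j<m_{k+1}$. Set $A_k=\sum_j\langle v_j,\zeta_k\rangle P_j$. Then $\sum_kA_k^2=I$ strongly. The map $X\mapsto\sum_kA_kXA_k$ multiplies the $(i,j)$ block of $X$ by $\langle v_i,v_j\rangle$. By the choice of $t$,
\begin{equation}\label{Eq:exact}
\sum_kA_k\phi_t(a)A_k=\phi(a),\qquad a\in\M .
\end{equation}

The operator $A_k$ is supported on the range $\F_k$ of $\sum_{j=m_{k-1}}^{m_{k+1}}P_j$. We discard those $k$ with $\F_k=0$. Let $\rho_k$ be the compression of $\phi_t$ to $\F_k$. Define $t'$ by $t_j'=t_j$ for $m_{k-1}\leq j<m_{k+1}$ and $t'_j=0$ otherwise. Then $\rho_k$ is a direct summand of $\phi_{t'}$, so it is a morphism. We have $\|t'\|_\infty\leq\sec(\pi/\ell_k)\leq1+\pi^2/\ell_k^2$. Moreover,
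\[
n_k:=\dim\F_k\leq g^{m_{k+1}+1}\leq g^{2\ell_k}=:N_k .
\]
Combining \eqref{Eq:tau} and \eqref{Eq:slow}, we get
\[
\|\rho_k\|_{\cb}\leq1+\frac{2\pi^2}{\ell_k^2}\leq1+\frac{20}{\ell_k^2}\leq c_{N_k}\leq c_{n_k}.
\]
Thus $\rho_k\in R_{n_k}$, after a choice of orthonormal basis. By \eqref{Eq:exact}, the isometry $Vh=(A_kh)_k$ has the required property.
\end{proof}

\begin{theorem}\label{T:liminal}
If the weight $c$ satisfies \eqref{Eq:slow}, then $\M_c$ is $\rC^*$-liminal.
\end{theorem}
\begin{proof}
Let $\beta:\rC^*(\M_c)\to B(\H)$ be a boundary representation. By extending a pure state, we find an irreducible $*$-representation $\sigma$ of $\fD$ whose restriction to $\rC^*(\M_c)$ contains $\beta$. If $\sigma(q_n)\neq0$ for some $n$, then $\sigma$ factors through $\fD_n$, and $\dim\H\leq n$.

Otherwise $\phi=\beta\circ\Theta$ is a completely contractive morphism, by \eqref{Eq:tail}. Apply Proposition \ref{P:dilate} to it. Each $\rho_k$ equals $\gamma_k\circ\Theta$ for a coordinate evaluation $\gamma_k$ on $\fD$. Put $\gamma=\bigoplus_k\gamma_k$. The map $V^*\gamma(\cdot)V$ agrees with $\beta$ on $\M_c$, and hence on $\rC^*(\M_c)$. Since it is multiplicative there, $V$ intertwines $\beta$ and $\gamma$. Some component of $V$ is then a non-zero intertwiner from $\beta$ to a finite-dimensional $*$-representation. As $\beta$ is irreducible, this component is injective, and $\dim\H<\infty$.
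\end{proof}

\begin{corollary}\label{C:dense}
Theorem \ref{T:B} holds.
\end{corollary}
\begin{proof}
The case $g=1$ is trivial. For algebras and systems, take $\N=\M_c$ with $c_1=1+\eps$ and $c_n=1+\min\{\eps,80(\log g/\log n)^2\}$ for $n\geq2$. For a unital operator space $\M$, apply this to the operator system $\M+\M^*$ and take $\N=\Theta(\M)$. Then $\N+\N^*=(\M+\M^*)_c$, so $\N$ is $\rC^*$-liminal.
\end{proof}

\subsection{Consequences and examples}

We begin with matrix convexity, for which we use the terminology of \cite{EHKM}.

\begin{corollary}\label{C:convex}
Let $K$ be a compact matrix convex set of self-adjoint $p$-tuples with $0$ in the interior of its first level, and let $\eps>0$. There is a compact matrix convex set $L$ with $K\subset L\subset(1+\eps)K$ such that every point of $L$ is a finite matrix convex combination of absolute extreme points of $L$.
\end{corollary}
\begin{proof}
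By \cite{WW}, there is an operator system $\M$ with a self-adjoint basis $1,s_1,\ldots,s_p$ such that $K$ consists of the tuples $(\psi(s_i))_i$, where $\psi$ is a matrix state of $\M$. Let $c$ satisfy \eqref{Eq:slow}, and define $L$ in the same way from $\M_c$ and the $\Theta(s_i)$. Then $K\subset L$, because $\Theta^{-1}$ is u.c.c.

The set $K$ is bounded and contains all tuples of sufficiently small norm, so $-K\subset RK$ for some $R>0$. Hence any positive element $y=I\otimes1+\sum_ib_i\otimes s_i$ of $\bM_n(\M)$ satisfies $y\leq1+R$. Let $X\in L$, and let $\psi$ be the unital self-adjoint map with $\psi(s_i)=X_i$. We have $\|\psi\|_{\cb}\leq c_1$. Applying $\psi$ to $y-(1+R)/2$ gives
\[
I+\sum_ib_i\otimes X_i\geq-\tfrac12(c_1-1)(1+R)\geq-\eps,
\]
provided that $c_1$ is close enough to $1$. So the unital map $s_i\mapsto X_i/(1+\eps)$ is positive on every such $y$. A general positive element has a positive constant coefficient, since $0\in K$. It is therefore a limit of conjugates of such $y$ by scalar matrices. Thus the map is completely positive, and $X\in(1+\eps)K$.

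Every matrix state of $\M_c$ is a finite matrix convex combination of matrix extreme points \cite[Theorem 2.9]{HL}. These are pure \cite[Theorem B]{Far}, so they are compressions of boundary representations \cite[Theorem 2.4]{DK}. The latter are finite-dimensional by Theorem \ref{T:liminal}, and so they are absolute extreme points \cite[Theorem 1.1]{EHKM}. This last argument is the one used for \cite[Theorem 4.5]{CT}.
\end{proof}

Next we turn to the two questions on $\rC^*$-liminality from \cite{CT}. Let $u_1,u_2$ be the canonical unitary generators of the full group $\rC^*$-algebra $\rC^*(\bF_2)$, and put $\E=\spn\{1,u_1,u_2\}$.

\begin{corollary}\label{C:nonexact}
There is a four-dimensional commutative $\rC^*$-liminal operator algebra whose $\rC^*$-envelope is not exact. In particular, this envelope is not liminal.
\end{corollary}
\begin{proof}
The space $\E$ is $\ell_1^3$ with its maximal operator space structure. Its exactness constant is at least $3/(2\sqrt2)>1$, while every finite-dimensional subspace of an exact $\rC^*$-algebra has exactness constant $1$ \cite{Pis}. Let
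\[
\A=\left\{\begin{bmatrix}\lambda&x\\0&\lambda\end{bmatrix}:\lambda\in\bC,\ x\in\E\right\}.
\]
Choose a weight satisfying \eqref{Eq:slow} with $c_1<3/(2\sqrt2)$. Then $\A_c$ is $\rC^*$-liminal, and the image of $\E$ in it has exactness constant greater than $1$.
\end{proof}

For the second question, and again in Subsection \ref{SS:sharp}, we use the algebras of \cite[Lemma 4.2]{CT}. Given $\N=\spn\{x_0,x_1,x_2\}$ with $x_0=1$, let $\B_\N\subset\bM_2(\rC^*(\N))$ be spanned by
\[
e_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad e_2=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad a_i=\begin{bmatrix}0&x_i\\0&0\end{bmatrix}\quad(i=0,1,2).
\]
By \cite[Theorem 4.5]{CT}, each matrix state of a $\rC^*$-liminal space dilates, on any finite-dimensional subspace, to a finite-dimensional $*$-representation of the envelope. The converse was left open there. It is false.

\begin{example}\label{E:local}
In $\B_\E$, the rows $(a_i,e_2)$ are coisometries and the columns $(a_i,e_1)^t$ are isometries. By Lemma \ref{L:rowcol}, every irreducible $*$-representation of $\bM_2(\rC^*(\bF_2))$ is a boundary representation. So this $\rC^*$-algebra is the envelope, and $\B_\E$ is not $\rC^*$-liminal.

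Let $\psi$ be a matrix state of $\B_\E$. Dilate it to a $*$-representation of the envelope and restrict to a finite-dimensional invariant subspace. This shows that $\psi$ is a compression of a representation $\pi$ on a finite-dimensional space $\F_1\oplus\F_2$, where $\F_j$ is the range of $\pi(e_j)$. Each contraction $\pi(a_i):\F_2\to\F_1$ is a corner of a unitary $U_i$ from $\G_2=\F_2\oplus\F_1$ onto $\G_1=\F_1\oplus\F_2$, by Halmos's construction. There is a $*$-representation of $\bM_2(\rC^*(\bF_2))$ on $\G_1\oplus\G_2$ that sends $a_i$ to $U_i$ and $e_j$ to the projection onto $\G_j$. It is finite-dimensional and dilates $\psi$. \qed
\end{example}

Finite-dimensionality cannot be replaced in Theorem \ref{T:B} by the hypothesis of Theorem \ref{T:A}, even if large distortion is allowed.

\begin{example}\label{E:disc}
Let $\B$ be a separable $\rC^*$-liminal algebra and let $(b_k)$ be a weakly null sequence in $\B$. Then $\|\beta(b_k)\|\to0$ for each boundary representation $\beta$. Every representation $\pi$ of $\B$ on a separable space is a compression of a direct integral of boundary representations \cite[Theorems 2.5 and 6.1]{Arv08}. By dominated convergence, $\pi(b_k)\to0$ strongly. Paulsen's theorem extends this to completely bounded homomorphisms.

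Now let $\A$ be the non-commutative disc algebra, generated by the two creation operators $L_1,L_2$ on the full Fock space. It is separable, and compressing to words of bounded length shows that it is RFD. The isometries $L_1^kL_2$ have orthogonal ranges, so they span an isometric copy of $\ell^2$ in which they form the standard basis. They are thus weakly null in $\A$, but they do not tend to $0$ strongly. Hence $\A$ is not completely boundedly isomorphic to any $\rC^*$-liminal algebra. \qed
\end{example}

\subsection{The critical rate}\label{SS:sharp}

We finish by showing that the order $(\log n)^{-2}$ in \eqref{Eq:slow} cannot be improved. Let $\A=\B_\N\subset\bM_2(\O_2)$, where $x_1,x_2$ are the generating isometries of the Cuntz algebra.

\begin{theorem}\label{T:sharp}
Let $c$ be a weight with $c_n\leq1+(60\log_24n)^{-2}$ for all $n$. Let $\pi:\O_2\to B(\H)$ be an irreducible $*$-representation, and let $\phi:\A\to B(\H\oplus\H)$ be the restriction of its ampliation. Then $\phi\circ\Theta^{-1}$ is a boundary representation for $\A_c$. In particular, $\A_c$ is not $\rC^*$-liminal.
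\end{theorem}
\begin{proof}
The map $\phi\circ\Theta^{-1}$ is u.c.c.\ and irreducible, and $\H$ is infinite-dimensional. We must prove maximality. Every u.c.c.\ map on $\A_c$ dilates to a $*$-representation of $\fD$. So let $\sigma:\fD\to B(\K)$ be a unital $*$-representation and $V:\H\oplus\H\to\K$ an isometry with $V^*\sigma(\Theta(\cdot))V=\phi$. We need to show that the range of $V$ reduces $\sigma(\A_c)$.

It suffices to prove that $\sigma(q_n)V=0$ for all $n$. Indeed, $V$ then maps into the reducing subspace $\bigcap_n\ker\sigma(q_n)$, on which $\sigma\circ\Theta$ is u.c.c.\ by \eqref{Eq:tail}. Moreover $\phi$ is maximal on $\A$, by Lemma \ref{L:rowcol} applied to the rows $(a_0,e_2)$, $(a_1,a_2,e_2)$ and the columns $(a_i,e_1)^t$.

\emph{Step 1: approximate intertwining.} Let $L_n$ be the least power of $2$ with $L_n\geq\log_24n$. Put $\gamma=1/768$ and $\delta_n=\gamma/L_n^2$. Since $L_n<2\log_24n$, we have $c_n\leq1+\delta_n$. Set
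\[
D=\sum_n\delta_n\sigma(q_n),\qquad Z_i=(I+D)^{-1}\sigma(\Theta(a_i)),\qquad S_i=\pi(x_i)\qquad(i=0,1,2).
\]
Then $D$ commutes with $\sigma(\fD)$, the operator $Z_0$ is a contraction, and $(Z_1,Z_2)$ is a row contraction. Write $V_1\xi=V(\xi\oplus0)$ and $V_2\xi=V(0\oplus\xi)$, and put
\[
p(\xi)=\langle DV_1\xi,V_1\xi\rangle+\langle DV_2\xi,V_2\xi\rangle,\qquad\xi\in\H .
\]
Our goal is to show that $p=0$.

Suppose that a contraction $Z$ commutes with $D$ and that $\|u\|^2=\|v\|^2=\langle(I+D)Zu,v\rangle$. Expanding $\|(I+D)^{1/2}(Zu-v)\|^2$ and $\|(I+D)^{1/2}(Z^*v-u)\|^2$ shows that both $\|Zu-v\|^2$ and $\|Z^*v-u\|^2$ are at most $\langle Du,u\rangle+\langle Dv,v\rangle$. With $u=V_2\xi$ and $v=V_1S_i\xi$, this gives
\[
\|Z_iV_2\xi-V_1S_i\xi\|^2,\ \|Z_i^*V_1S_i\xi-V_2\xi\|^2\ \leq\
\begin{cases}p(\xi)&\text{if }i=0,\\ p(\xi)+p(S_i\xi)&\text{if }i=1,2.\end{cases}
\]
Put $W\xi=V_1\xi\oplus V_2\xi$ and $T_i=Z_iZ_0^*\oplus Z_0^*Z_i$ for $i=1,2$. Then $(T_1,T_2)$ is a row contraction on $\K\oplus\K$. In each coordinate we use the triangle inequality once, together with $(s+t)^2\leq2s^2+2t^2$. This yields
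\begin{equation}\label{Eq:inter}
\|T_iW\xi-WS_i\xi\|^2,\ \|T_i^*WS_i\xi-W\xi\|^2\ \leq\ 6\big(p(\xi)+p(S_i\xi)\big).
\end{equation}

\emph{Step 2: averaging over words.} Consider the Hilbert space of square summable $(\K\oplus\K)$-valued functions on the words in the letters $1,2$. Define a contraction $T$ on it by $(Tu)(\varnothing)=0$ and $(Tu)(iw)=2^{-1/2}T_iu(w)$. Let $Q_n$ act pointwise as $\sigma(q_n)\oplus\sigma(q_n)$. These projections are mutually orthogonal and commute with $T$.

A row contraction $(Y_1,Y_2)$ of $n\times n$ matrices satisfies
\[
\Big\|\sum_{|w|=L}Y_w^*Y_w\Big\|\leq\operatorname{Tr}\sum_{|w|=L}Y_wY_w^*\leq n .
\]
On the range of $\sigma(q_n)$, each summand of $(T_1,T_2)$ is the image under $\sigma$ of a row contraction in $\fD_n$, so it obeys the same norm bound. Therefore
\begin{equation}\label{Eq:decay}
\|T^{L_n}Q_n\|\leq(2^{-L_n}n)^{1/2}\leq\tfrac12 .
\end{equation}

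Fix a unit vector $\xi\in\H$. Let $f_j(w)=2^{-j/2}WS_w\xi$ for $|w|=j$, and $f_j(w)=0$ otherwise. Then $\|f_j\|^2=2$. Put
\[
b_{n,j}=\|Q_nf_j\|,\qquad p_j=2^{-j}\sum_{|w|=j}p(S_w\xi)=\sum_n\delta_nb_{n,j}^2 .
\]
Averaging \eqref{Eq:inter} shows that $\|Tf_j-f_{j+1}\|^2\leq6(p_j+p_{j+1})$. By convexity, the same bound holds for $\|T^*f_{j+1}-f_j\|^2$. So the numbers
\[
r_{n,j}=\max\{\|Q_n(Tf_j-f_{j+1})\|,\ \|Q_n(T^*f_{j+1}-f_j)\|\}
\]
satisfy
\begin{equation}\label{Eq:energy}
\sum_nr_{n,j}^2\leq12(p_j+p_{j+1}).
\end{equation}

\emph{Step 3: a discrete Poincar\'e inequality.} Fix $n$ and $s\geq0$. Write $L=L_n$ and $E=\sum_{j=s}^{s+2L-2}r_{n,j}$. For $s\leq j<s+L$, telescoping and \eqref{Eq:decay} give
\[
b_{n,j+L}\leq\tfrac12b_{n,j}+E,\qquad b_{n,j}\leq\tfrac12b_{n,j+L}+E .
\]
Hence $b_{n,j}\leq2E$ for $s\leq j<s+2L$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:poincare}
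\sum_{j=s}^{s+2L-1}\delta_nb_{n,j}^2\leq8L\delta_nE^2\leq16\gamma\sum_{j=s}^{s+2L-2}r_{n,j}^2 .
\end{equation}

Let $J$ be a power of $2$ and put $\Sigma_J=\sum_{j<J}p_j$. If $L_n<J$, then $\{0,\ldots,J-1\}$ is a disjoint union of intervals of length $2L_n$. By \eqref{Eq:poincare} and \eqref{Eq:energy}, these $n$ contribute at most $16\gamma\cdot24\,\Sigma_J=\Sigma_J/2$ to $\Sigma_J$. If $L_n\geq J$, then $\delta_n\leq\gamma/J^2$. Since $\sum_nb_{n,j}^2\leq2$, these $n$ contribute at most $2\gamma/J$. We conclude that
\[
p(\xi)=p_0\leq\Sigma_J\leq4\gamma/J .
\]
Letting $J\to\infty$ gives $p(\xi)=0$. As every $\delta_n$ is positive, $\sigma(q_n)V=0$ for all $n$.
\end{proof}

\end{document}
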